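# The arithmetic rank of the classical nullcones via two coprime invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batavia, Maithani and Mohana Sundaram computed the arithmetic rank of the nullcone ideals of the special linear, orthogonal and symplectic groups acting on vectors and covectors. We give a short proof that treats the three groups together. We delete two suitable members of a system of parameters for the invariant ring. Away from the nullcone, the zero set of the remaining members is a principal bundle over a punctured cone, and one exact sequence then gives the lower bound. For the special linear and symplectic groups the proof also works in characteristic two.

## 1. Introduction

Let $K$ be an infinite field, and let $t\ge1$ and $m,n\ge0$. Let $X$ and $Y$ be matrices of indeterminates of sizes $m\times t$ and $t\times n$. A subgroup $G\subseteq \mathrm{GL}_t(K)$ acts on $S=K[X,Y]$ through
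$$(X,Y)\longmapsto (XM^{-1},MY),\qquad M\in G.$$
The *nullcone ideal* $\mathfrak U\subseteq S$ is generated by the homogeneous invariants of positive degree. Its *arithmetic rank* $\operatorname{ara}\mathfrak U$ is the least number of elements of $S$ that generate an ideal with the same radical. When $S^G$ is finitely generated, a homogeneous system of parameters for $S^G$ generates $\mathfrak U$ up to radical, so
$$\operatorname{ara}\mathfrak U\le \dim S^G. \tag{1}$$

**Theorem A.** *Suppose that one of the following holds:*

- $G=\mathrm{SL}_t(K)$ *and* $t\le\max(m,n)$;
- $G=\mathrm O_t(K)$, $\operatorname{char}K\ne2$, *and* $t\le m+n$;
- $G=\mathrm{Sp}_t(K)$, $t$ *is even, and* $t\le m+n$.

*Then* $\operatorname{ara}\mathfrak U=\dim S^G=\dim S-\dim G$.

This contains the Main Theorem of Batavia, Maithani and Mohana Sundaram [BMM], which assumes $\operatorname{char}K\neq2$ and $t\le\max(m,n)$ for all three groups.

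### Previously known results

In characteristic zero, equality in (1) follows from linear reductivity and local cohomology [JPSW, Theorem 1.1]. In positive characteristic this obstruction typically vanishes, and the known proofs compute étale cohomology one family at a time.

- Bruns and Schwänzl [BS] treated $\mathrm{SL}_t$ with $m=0$.
- Batavia, Mohana Sundaram, Murray and Pandey [BMMP] treated $\mathrm{SL}_t$ with $m=1$.
- Jeffries, Pandey, Singh and Walther [JPSW] treated $\mathrm{GL}_t$, and also $\mathrm O_t$ and $\mathrm{Sp}_t$ with $m=0$, in characteristic other than two. The topological computations occupy Sections 7–9 and Appendix A of that paper.
- The paper [BMM] reduces $\mathrm O_t$ and $\mathrm{Sp}_t$ to [JPSW]. For $\mathrm{SL}_t$ it makes three separate cohomology computations. These use results of [BS] and [JPSW], a stratification by rank, and algebras with straightening law. It finds $\dim S^G$ from generators of the fraction field and a standard monomial argument.

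To my knowledge, [BMM] together with these inputs is the only earlier proof of its Main Theorem.

### What is new

We replace all of those computations by one general criterion. Let $K$ be algebraically closed, let $G\subseteq\mathrm{GL}_t$ be a closed connected reductive subgroup, and let $V$ be any finite-dimensional rational representation of $G$. For $f\in K[V]$ put $V_f=\{v:f(v)\neq0\}$.

Call a nonconstant homogeneous invariant $f$ **framed** if there is a morphism
$$\Phi\colon V_f\to\mathrm{GL}_t\qquad\text{with}\qquad \Phi(Mv)=M\,\Phi(v)\quad\text{for all }M\in G.$$
For example, if $G\subseteq \mathrm{SL}_t$, then a $t\times t$ minor of $Y$ is framed by the corresponding submatrix.

**Theorem B.** *If there are two framed invariants that are coprime in $K[V]$, then the nullcone ideal $\mathfrak U\subseteq K[V]$ satisfies*
$$\operatorname{ara}\mathfrak U=\dim K[V]^G=\dim V-\dim G.$$

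Theorem B and the resulting proof of Theorem A are the contribution of this note. We use no earlier computation of an arithmetic rank, of the dimension of an invariant ring, or of the cohomology of a nullcone or determinantal variety. The inputs are textbook étale cohomology and standard invariant theory, stated below where they are used.

## 2. Three standard lemmas

In Sections 2 and 3 the field $K$ is algebraically closed, $G$ and $V$ are as above, and $g=\dim G$. Varieties may be reducible.

Fix a prime $\ell\ne\operatorname{char}K$ and put $\Lambda=\mathbb Z/\ell$. For the theorem of [BMM] one may take $\ell=2$. We write $H^i$ for étale cohomology with coefficients in $\Lambda$, and $H^i_c$ for its compactly supported version. We use the following facts from [Mi, Chapters III and VI].

- **(E1)** For $Z$ closed in $W$ there is a long exact sequence
$$\cdots\to H^i_c(W)\to H^i_c(Z)\to H^{i+1}_c(W\setminus Z)\to H^{i+1}_c(W)\to\cdots.$$
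- **(E2)** If $U$ has dimension $N$ and is a union of $k$ affine open sets, then $H^j(U)=0$ for $j\ge N+k$ (affine vanishing and Mayer–Vietoris).
- **(E3)** If $U$ is smooth of pure dimension $N$, then $H^j_c(U)$ is dual to $H^{2N-j}(U)$.
- **(E4)** For a morphism $p\colon E\to W$, the sheaves $R^bp_!\Lambda$ commute with base change, and there is a spectral sequence $H^a_c(W,R^bp_!\Lambda)\Rightarrow H^{a+b}_c(E)$.
- **(E5)** The dimension of $H_c^0(W)$ is the number of complete connected components of $W$. The lowest nonzero group $H^i_c(\mathbb G_m^r\times\mathbb A^u)$ has $i=r+2u$ and is isomorphic to $\Lambda$ (Künneth formula).

A *principal $H$-bundle* is an $H$-invariant morphism $E\to W$ that becomes equivariantly isomorphic to $H\times W'\to W'$ after a surjective étale base change $W'\to W$. If $H$ is a closed subgroup of a linear algebraic group $L$, then $L\to H\backslash L$ is such a bundle: it is smooth, so it has sections étale locally.

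The first lemma is the usual obstruction to being defined by few equations, as in [Ne] and [BS].

**Lemma 1.** *If $Z\subseteq\mathbb A^N$ is the zero set of $k$ polynomials, then $H^i_c(Z)=0$ for $i<N-k$.*

*Proof.* The complement $U$ is a union of $k$ affine open sets. By (E2) and (E3), $H^j_c(U)=0$ for $j\le N-k$. For $i<N-k$, both ends of the exact sequence $H^i_c(\mathbb A^N)\to H^i_c(Z)\to H_c^{i+1}(U)$ therefore vanish. ∎

The second lemma reads off the lowest row of a Leray spectral sequence; compare [JPSW, Lemma 6.1].

**Lemma 2.** *If $E\to W$ is a principal $G$-bundle, then $H^1_c(W)$ embeds in $H^{g+1}_c(E)$.*

*Proof.* First let $p\colon E\to W$ be a principal bundle under any connected group $H$ that satisfies
$$H^i_c(H)=0\ \text{ for } i<g,\qquad H^g_c(H)\cong\Lambda. \tag{$*$}$$
By base change, $R^bp_!\Lambda$ is étale locally the constant sheaf $H^b_c(H)$. In particular it vanishes for $b<g$.

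On each fibre, two local trivializations differ by a translation of $H$. Translations act trivially on $H^g_c(H)$. For $\ell=2$ this is automatic. In general, as in [DL, §6], the map $(h,x)\mapsto(h,xh)$ induces an automorphism of the constant sheaf $H_c^g(H)$ on the connected variety $H$. This automorphism is the identity at $h=1$, hence everywhere.

Thus $R^gp_!\Lambda\cong\Lambda$. Since the rows below row $g$ vanish, the spectral sequence (E4) gives
$$H^i_c(E)=0\ \text{ for } i<g,\qquad H^g_c(E)\cong H^0_c(W),\qquad H^1_c(W)\hookrightarrow H^{g+1}_c(E). \tag{2}$$

It remains to show that $G$ satisfies $(*)$. As a variety, a Borel subgroup $B$ is $\mathbb G_m^r\times\mathbb A^u$, where $r$ is the rank of $G$ and $u$ is the number of positive roots. Since $g=r+2u$, the group $B$ satisfies $(*)$ by (E5). Now apply (2) to $G\to B\backslash G$, whose base is connected and projective. ∎

The ring $R=K[V]^G$ is finitely generated, by the theorems of Nagata and Haboush [MFK, Appendix to Chapter 1]. Put $Q=\operatorname{Spec}R$ and $Q_f=\operatorname{Spec}R_f$, and let $\pi\colon V\to Q$ be the quotient map. The third lemma is an easy case of the principle that free actions give principal bundles; compare [Lu].

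**Lemma 3.** *If $f$ is framed, then $\pi\colon V_f\to Q_f$ is a principal $G$-bundle. In particular, $\dim R=\dim V-g$.*

*Proof.* The variety $T=G\backslash\mathrm{GL}_t$ is affine because $G$ is reductive [Ri]. The invariant map $V_f\xrightarrow{\Phi}\mathrm{GL}_t\to T$ therefore factors through $Q_f$. Choose an affine étale cover $T'\to T$ that trivializes $\mathrm{GL}_t\to T$, and put
$$V'=V_f\times_TT',\qquad Q'=Q_f\times_TT'.$$
Taking invariants commutes with flat base change, so $K[Q']=K[V']^G$.

The map $\Phi$ and the trivialization give an equivariant morphism
$$\psi\colon V'\to \mathrm{GL}_t\times_TT'\cong G\times T'\to G.$$
Put $F=\psi^{-1}(1)$. The action map $G\times F\to V'$ is an isomorphism, with inverse $v\mapsto(\psi(v),\psi(v)^{-1}v)$. Taking invariants identifies $F$ with $Q'$. Hence $V'\to Q'$ is the trivial bundle.

Finally, $R$ is a finitely generated domain, so $\dim R=\dim Q_f=\dim V-g$. ∎

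## 3. Proof of Theorem B

Let $f_1,f_2$ be coprime framed invariants. Put $N=\dim V$ and $d=\dim R$. By Lemma 3, $d=N-g$.

The pair $f_1,f_2$ is a regular sequence in $R$. Indeed, if $a\in R$ and $f_2a\in f_1R$, then $a/f_1$ is a polynomial by coprimality, and it is invariant. So the pair extends to a homogeneous system of parameters $f_1,f_2,f_3,\dots,f_d$ of $R$.

Put $o=\pi(0)$, so that $\mathcal N=\pi^{-1}(o)$ is the zero set of $\mathfrak U$. Delete the first two parameters, and set
$$C=\{f_3=\dots=f_d=0\}\subseteq Q,\qquad Z=\pi^{-1}(C)\subseteq V.$$
The set $Z$ is defined in $V$ by $d-2$ equations, and $N-(d-2)=g+2$. By Lemma 1,
$$H^{g+1}_c(Z)=0. \tag{3}$$

The variety $C$ is affine, and by Krull's theorem each of its components has dimension at least two. Hence $H^0_c(C)=0$. By (E1), the group $H_c^0(\{o\})=\Lambda$ embeds in $H^1_c(C\setminus\{o\})$.

The only common zero of $f_1$ and $f_2$ on $C$ is $o$, so $C\setminus\{o\}\subseteq Q_{f_1}\cup Q_{f_2}$. By Lemma 3, the map $Z\setminus\mathcal N\to C\setminus\{o\}$ is a principal $G$-bundle. Lemma 2 now gives
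$$H^{g+1}_c(Z\setminus\mathcal N)\ne0. \tag{4}$$

By (3), (4) and the exact sequence
$$H^g_c(\mathcal N)\to H^{g+1}_c(Z\setminus\mathcal N)\to H^{g+1}_c(Z),$$
we have $H^g_c(\mathcal N)\neq0$. If $k$ polynomials define $\mathcal N$, then Lemma 1 forces $g\ge N-k$, that is, $k\ge d$. The $d$ polynomials $f_1,\dots,f_d$ do define $\mathcal N$. ∎

## 4. Proof of Theorem A

Write $x_1,\dots,x_m$ for the rows of $X$ and $y_1,\dots,y_n$ for the columns of $Y$.

### Normalizations

For $\mathrm{SL}_t$, the map $(X,Y)\mapsto(Y^{\mathsf T},X^{\mathsf T})$ interchanges $m$ and $n$, and changes the action by the automorphism $M\mapsto (M^{\mathsf T})^{-1}$.

For $\mathrm O_t$ and $\mathrm{Sp}_t$, let $J$ be the matrix of the invariant form, so that $M^{\mathsf T}JM=J$. Each $J^{-1}x_i^{\mathsf T}$ transforms like a column of $Y$. As in [BMM, §5], we may therefore replace $(m,n)$ by $(0,m+n)$.

So for all three groups we may assume $n\ge t$.

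By the first fundamental theorem [DP, Theorems 3.3, 5.6, 6.6], the algebra $S^G$ has the following generators:

- for $\mathrm{SL}_t$, the products $x_iy_j$ and the $t\times t$ minors of $X$ and of $Y$;
- for $\mathrm O_t$, the products $y_i^{\mathsf T}Jy_j$ with $i\le j$;
- for $\mathrm{Sp}_t$, the products $y_i^{\mathsf T}Jy_j$ with $i<j$.

These lists do not depend on the field. Passing to $\overline K$ therefore preserves $\dim S^G$ and cannot increase $\operatorname{ara}\mathfrak U$. By (1), we may assume that $K$ is algebraically closed.

The ring $S^{\mathrm{SO}_t}$ is integral over $S^{\mathrm O_t}$, since $\mathrm{SO}_t$ has index two. The two rings thus have the same dimension and define the same nullcone. We replace $\mathrm O_t$ by $\mathrm{SO}_t$.

Now $G$ is a connected reductive subgroup of $\mathrm{SL}_t$. If $t=1$, then $G$ is trivial and the assertion follows from Krull's height theorem. Assume $t\ge2$.

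### The two invariants

The invariant
$$f_1=\det(y_1,\dots,y_t)$$
is framed by the matrix $(y_1,\dots,y_t)$. Lemma 3 already gives $\dim S^G=\dim S-g$, where $g=\dim G$.

The polynomial $f_1$ is irreducible and involves $y_t$. So Theorem B applies as soon as there is a framed invariant $f_2$ that does not involve $y_t$.

**(a) Suppose $n>t$.** Take $f_2=\det(y_1,\dots,y_{t-1},y_{t+1})$.

**(b) Suppose $n=t$, and either $G=\mathrm{SO}_t$, or $G=\mathrm{SL}_t$ with $m\ge t-1$.** For $\mathrm{SO}_t$ put $x_i=y_i^{\mathsf T}$. Let $\xi$ be the row vector defined by
$$\xi w=\det(y_1,\dots,y_{t-1},w)\qquad\text{for all }w\in K^t.$$
Let $\Psi$ be the square matrix with rows $x_1,\dots,x_{t-1},\xi$, and take $f_2=\det\Psi$. This polynomial is homogeneous of degree $2t-2$ and does not involve $y_t$. It is nonzero, since $\Psi$ is the identity when $y_i=e_i$ and $x_i=e_i^{\mathsf T}$ for $i<t$. An element $M\in G$ sends $\Psi$ to $\Psi M^{-1}$. Hence $f_2$ is an invariant framed by $\Psi^{-1}$.

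**(c) Suppose $n=t$, and either $G=\mathrm{Sp}_t$, or $G=\mathrm{SL}_t$ with $m<t-1$.** We reduce to (a) or (b) by adding variables, as in the proof of [BMM, Theorem 4.6]. For $\mathrm{Sp}_t$, add $k=1$ column to $Y$. For $\mathrm{SL}_t$, add $k=t-1-m$ rows to $X$.

This adds $kt$ variables. It also adds exactly $kt$ generators to the list above: the products $y_i^{\mathsf T}Jy_{t+1}$ in the first case, and the new products $x_iy_j$ in the second. Let $\mathfrak U^+$ be the new nullcone ideal. By (a) or (b),
$$\operatorname{ara}\mathfrak U+kt\ \ge\ \operatorname{ara}\mathfrak U^+\ =\ \dim S+kt-g.$$
So $\operatorname{ara}\mathfrak U\ge\dim S-g=\dim S^G$, and (1) gives equality.

These cases are exhaustive, and Theorem A is proved. ∎

## 5. The remaining sizes and the general linear group

This section is not needed for Theorem A. It shows that the same method recovers the arithmetic rank theorems of [JPSW], and Theorems 5.1 and 5.2 of [BMM] without any restriction on the sizes.

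**Corollary.** *Let $K$ be infinite, and let $G$ be $\mathrm{GL}_t$, $\mathrm{SL}_t$, $\mathrm{Sp}_t$ or $\mathrm O_t$, with $\operatorname{char}K\neq2$ in the last case. Then $\operatorname{ara}\mathfrak U=\dim S^G$ for all $m$ and $n$.*

*Proof.* The invariants of $\mathrm{GL}_t$ are generated by the products $x_iy_j$ [DP, §3]. As before, we may assume that $K$ is algebraically closed.

For $\mathrm{GL}_t$ with $t<\min(m,n)$, apply Theorem B to the two $t\times t$ minors of $XY$ whose row and column indices are $\{1,\dots,t\}$ and $\{2,\dots,t+1\}$ respectively. Each is a minor of $X$ times a minor of $Y$, so it is framed by a submatrix of $Y$. The four factors are distinct irreducible polynomials, so the two invariants are coprime.

In the other cases not covered by Theorem A, we show that $\operatorname{ara}\mathfrak U$ is at least the number of listed generators. This suffices by (1), since that number is at least $\dim S^G$. We use the fact that specialization cannot increase arithmetic rank.

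For $\mathrm{GL}_t$ and $\mathrm{SL}_t$, the generators in these cases are the $mn$ products $x_iy_j$, and by symmetry we may assume $n\le t$. Setting $y_j=e_j$ turns the generators into $mn$ distinct variables. Hence $\operatorname{ara}\mathfrak U\ge mn$.

For $\mathrm O_t$ and $\mathrm{Sp}_t$ we may assume $m=0$ and $n<t$. As in the proof of [JPSW, Theorem 3.1], restrict the $y_j$ to a nondegenerate subspace of dimension $s$. Take $s=n$ for $\mathrm O_t$, and $s=2\lfloor n/2\rfloor$ for $\mathrm{Sp}_t$. If $s=0$ there are no generators. Otherwise Theorem A for $\mathrm O_s$ or $\mathrm{Sp}_s$ gives the lower bound
$$sn-\binom s2=\binom{n+1}2\qquad\text{or}\qquad sn-\binom{s+1}2=\binom n2,$$
respectively. This is the number of generators. ∎

The passage to $\overline K$ used only the lists of generators and the existence of a homogeneous system of parameters for the algebra they generate. The ideals generated by these lists therefore have the same arithmetic ranks over finite fields. This gives Theorems 4.6, 5.1 and 5.2 of [BMM] in full.
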